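\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\up}[1]{\left\lceil #1\right\rceil}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}

\title{Tree Drawings Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Chan's theorem (2018) that trees of arbitrary degree admit planar straight-line grid drawings of area $n2^{O(\sqrt{\log\log n\log\log\log n})}$. The simpler argument also gives better bounds. We show that any $n$-vertex tree can be drawn
\begin{enumerate}
\item with area $n(\log\log n)^{O(1)}$;
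\item with width $O(A)$ and height $(n/A)\log^{O(1)}A$, for any $A$ between $\log n$ and $n$, where the previous height bound was $(n/A)2^{O(\sqrt{\log A\log\log A})}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

How small a grid suffices to draw every graph in a given class? This is one of the central questions of graph drawing; see the survey by Di Battista and Frati~\cite{DiFra}. In this paper, a \emph{drawing} places the vertices at distinct integer points and represents the edges by line segments, so that no edge passes through a vertex and no two edges meet except at a common endpoint. Its \emph{width} and \emph{height} are the numbers of grid columns and rows in its bounding box, and its \emph{area} is their product.

\subsection{Drawing arbitrary trees}

A simple recursion, which goes back at least to Shiloach~\cite{Shi} (see also~\cite{Cre}), draws any $n$-vertex tree with width $O(\log n)$ and height $n$. We call it the \emph{standard} algorithm. For binary trees, Garg and Rusu~\cite{GarRus} achieved linear area. For trees of unrestricted degree, the $O(n\log n)$ bound stood until 2018, when Chan~\cite{Chan} reduced it to $n2^{O(\sqrt{\log\log n\log\log\log n})}$, as a consequence of a tradeoff between width and height. We know of no later improvement and no other proof.

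\paragraph{New results.}
We reprove Chan's area bound and his full tradeoff, with smaller overhead factors in both (Table~\ref{tab}). In particular, every tree fits in a square of side $\sqrt n\log^{O(1)}n$; the previous side length was $\sqrt n\,2^{O(\sqrt{\log n\log\log n})}$. The proof is self-contained and occupies Section~\ref{sec:main}. Chan's paper also has separate results on upward drawings and on binary trees, which we do not treat.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
 & area & height for width $O(A)$\\ \hline
 &&\\[-2ex]
standard algorithm & $O(n\log n)$ & $n$\\
Chan'18~\cite{Chan} & $n2^{O(\sqrt{\log\log n\log\log\log n})}$ & $(n/A)2^{O(\sqrt{\log A\log\log A})}$\\
\textbf{new} & $n(\log\log n)^{O(1)}$ & $(n/A)\log^{O(1)}A$
\end{tabular}
\caption{Upper bounds for straight-line drawings of arbitrary trees ($\log n\le A\le n$).}\label{tab}
\end{table}

\paragraph{Techniques.}
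The outline of our proof is Chan's. He reduces general trees to \emph{augmented stars}, in which the root carries many small subtrees. He draws these subtrees in narrow sectors around the root, using coprime pairs and affine images of drawings made by a weaker algorithm. He then bootstraps.

The hard part of his proof arises because the sectors are fixed first, by counting lattice points, and a grid must then be found inside each of them. This takes a lemma on lattice points in convex sets, which rests on the L\"owner--John ellipsoid and Gauss's basis reduction. The grid that is found can have any aspect ratio, so a second drawing method is needed when it is too thin.

We choose the grids first. We bundle the small subtrees into groups of about equal size, and draw each group \emph{together with the root} in a square, with the root at a corner. Then we map the two axes of each square to two integer vectors. The sector is simply the cone that these vectors span. They need not form a lattice basis, and all we require is a supply of short vectors with distinct slopes. This wastes only a constant factor when there are many groups. When there are few, the whole star is small enough for the weaker algorithm to draw it sideways. In both cases the width parameter drops from $A$ to about $\sqrt A$.

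As a result, the lattice lemma and the thin case disappear. So do Chan's separate treatment of medium-sized subtrees and the balancing of parameters in his recurrence.

The remaining ingredients are known. Our reduction to augmented stars is a streamlined form of Chan's ``skewed centroid'' recursion, which descends from~\cite{CGKT,SKC}; we phrase it using the critical vertices of Gazit, Miller, and Teng~\cite{GMT}. Bundling subtrees under a shared root is common in tree partitioning (e.g.,~\cite{GRR}). Coprime vectors sorted by slope are a usual tool for monotone drawings (e.g.,~\cite{KSSW}). Exchanging the axes while bootstrapping appears in Chan's algorithm for binary trees~\cite{Chan}.

\section{Straight-Line Drawings of Arbitrary Trees}\label{sec:main}

All trees are rooted, $T_v$ denotes the subtree of $T$ at $v$, and the \emph{size} $|T|$ is the number of vertices. Logarithms are in base~2. A \emph{corner drawing} has its root at the origin and lies in the quadrant $x,y\ge0$. More generally, a drawing is \emph{anchored} if its root is the lowest vertex of its leftmost column. Note that a nonsingular linear map with integer entries takes drawings to drawings.

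\subsection{Preliminaries}

We need three well-known facts, and include their proofs.

\begin{fact}\label{fact:coprime}
For positive integers $X$ and $Y$, at least $XY/4$ of the pairs in $\{1,\ldots,X\}\times\{1,\ldots,Y\}$ are coprime.
\end{fact}
\begin{proof}
At most $XY/d^2$ pairs have both entries divisible by $d$, and
$\sum_{d\ge2}\frac1{d^2}\le\frac14+\sum_{d\ge3}\frac1{d(d-1)}=\frac34$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.55]
\begin{scope}
\draw[fill=gray!15] (0,0)--(1,1)--(5,1)--(5,0)--cycle;
\draw[fill=gray!15] (1,1.5) rectangle (5,2.5);
\draw[fill=gray!15] (1,3) rectangle (5,4);
\draw[fill=gray!15] (0,4.5) rectangle (5,5.5);
\node at (3,0.5) {$D_0$}; \node at (3,2) {$D_1$};
\node at (3,3.5) {$D_2$}; \node at (3,5) {$D_3$};
\draw[thick] (0,0)--(1,1.9) (0,0)--(1,3.4) (0,0)--(0,4.9);
\fill (0,0) circle (3pt) (1,1.9) circle (3pt) (1,3.4) circle (3pt) (0,4.9) circle (3pt);
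\node at (2.5,-1) {(a)};
\end{scope}
\begin{scope}[xshift=8.5cm]
\draw[fill=gray!15] (0,0)--(3,0.5)--(5.5,1.5)--(2.5,1)--cycle;
\draw[fill=gray!15] (0,0)--(3,2)--(5,4.5)--(2,2.5)--cycle;
\draw[fill=gray!15] (0,0)--(1,2.5)--(1.5,5.5)--(0.5,3)--cycle;
\fill (0,0) circle (3pt);
\node at (2.5,-1) {(b)};
\end{scope}
\begin{scope}[xshift=17.5cm]
\draw[fill=gray!15] (0,1.3)--(0.6,0)--(5,0)--(5,1.3)--cycle;
\draw[fill=gray!15] (0,2.5) rectangle (5,5.5);
\node at (2.7,0.6) {chain}; \node at (2.5,4) {$T_{v_i}$};
\draw[thick] (0,1.3)--(4,1.3)--(0,2.5);
\fill (0,1.3) circle (3pt) (4,1.3) circle (3pt) (0,2.5) circle (3pt);
\node[left] at (0,1.3) {$c_i$}; \node[left] at (0,2.5) {$v_i$};
\node[above] at (4.1,1.3) {$u$};
\node at (2.5,-1) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) Stacking. (b) Three squares mapped into cones. (c) Attaching a chain.}\label{fig}
\end{figure}

\begin{fact}[Stacking]\label{fact:stack}
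Let $D_0$ be a corner drawing with only its root $r$ on the $y$-axis. Let $D_1,\ldots,D_d$ be anchored drawings of other trees, and let $w_i$ be the width of $D_i$. Make the roots of these trees children of $r$. The resulting tree has a corner drawing whose height is the sum of the $d+1$ heights and whose width is at most
$\max\{w_0,\ w_1+1,\ldots,w_{d-1}+1,\ w_d\}$.
\end{fact}
\begin{proof}
Translate $D_1,\ldots,D_d$, in this order, into consecutive ranges of rows above $D_0$. Put the root of $D_d$ on the line $x=0$ and the other roots on the line $x=1$, and join them to $r$ (Figure~\ref{fig}(a)).

Since $D_d$ is anchored, the new edge along the $y$-axis meets nothing between its endpoints. The interiors of the other new edges lie in the strip $0<x<1$, below $D_d$, where they could meet only edges incident to $r$. But the edges at $r$ have distinct slopes: if $h$ is the largest $y$-coordinate in $D_0$, then those of $D_0$ have slope at most $h$, and the new ones have distinct slopes greater than~$h$.
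\end{proof}

\begin{fact}[The standard algorithm]\label{fact:standard}
Any tree of size $n$ has a corner drawing with one vertex in each row and width at most $1+\log n$. With width at most $2+\log n$, we can also require any one given vertex $u$ to lie on the $y$-axis.
\end{fact}
\begin{proof}
Draw the subtrees at the children of the root recursively and stack them, taking $D_0$ to be the root alone and putting a largest subtree last. The other subtrees have size at most $n/2$, so the width bound follows by induction.

For the second statement, we may assume that $u$ is not the root. Put the subtree containing $u$ last, drawn recursively with $u$ on its $y$-axis, and draw the others by the first statement.
\end{proof}

\subsection{An observation about cones}

The next observation takes the place of Chan's lattice lemma. It merges square drawings at a common root, with only a constant-factor loss in area.

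\begin{obs}\label{obs:cones}
Suppose that $t$ trees share their root and are otherwise disjoint, and that each has a corner drawing of width and height at most $K$. Let $X,Y$ be positive integers with $XY\ge8t$. Then the union of the trees has a corner drawing of width at most $2KX$ and height at most $2KY$, with only the root on the $y$-axis.
\end{obs}
\begin{proof}
By Fact~\ref{fact:coprime}, there are $2t$ vectors in $\{1,\ldots,X\}\times\{1,\ldots,Y\}$ with distinct slopes. Call them $\uu_1,\vv_1,\ldots,\uu_t,\vv_t$, in increasing order of slope. Apply the map
\[ (x,y)\ \mapsto\ x\uu_i+y\vv_i \]
to the $i$-th drawing (Figure~\ref{fig}(b)). The image lies in the cone spanned by $\uu_i$ and $\vv_i$. These cones meet one another, and the $y$-axis, only at the origin. All the images lie in $[0,2(K-1)X]\times[0,2(K-1)Y]$.
\end{proof}

\subsection{The augmented-star algorithm}

For a positive integer $A$, we say that a factor $f$ is \emph{achievable for $A$} if, for every $n$, every tree of size $n$ has a corner drawing with
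\[ \text{width}\ \le\ fA+\log n \qquad\text{and}\qquad \text{height}\ \le\ f\up{n/A}. \]
Our aim is to pass from parameters up to $\lceil\sqrt A\,\rceil$ to the parameter $A$, while multiplying $f$ by only a constant. We first do so for \emph{$A$-stars}: trees in which the subtree at each child of the root has size less than $A$.

\begin{lemma}\label{lem:star}
Let $q=\lceil\sqrt A\,\rceil$, and suppose that $f\ge\max\{2,\log A\}$ is achievable for each of $1,\ldots,q$. Then any $A$-star of size $m$ has a corner drawing of width at most $16fA$ and height at most $36f\up{m/A}$, with only the root on the $y$-axis.
\end{lemma}
\begin{proof}
Let $a=\up{m/A}$, so that $m\le aA$.
\begin{itemize}
\item \textsc{Case 1:} $a\le q$. Draw the whole star using the hypothesis for the parameter $a$. The width is at most $fa+\log a+\log A\le3fa$, and the height is at most $f\up{m/a}\le fA$. Turn the drawing sideways by the map $(x,y)\mapsto(x+y,\,x)$. Now only the root is on the $y$-axis, the width is at most $3fa+fA\le4fA$, and the height is at most $3fa$.

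\item \textsc{Case 2:} $a>q$. Collect the subtrees at the children of the root into groups, starting a new group whenever the current one reaches total size at least $A$. This gives $t\le a$ groups. Each group, together with the root, forms a tree of size at most $2A\le2q^2$. Draw these trees using the hypothesis for the parameter $q$. Each has width at most $fq+\log(2q^2)\le fq+2q\le2fq$ and height at most $2fq$.

Apply Observation~\ref{obs:cones} with $K=2fq$, $X=q$, and $Y=\up{8a/q}\le9a/q$. The resulting width is at most $4fq^2\le16fA$, and the height is at most $36fa$.\qedhere
\end{itemize}
\end{proof}

\subsection{The general algorithm}

To draw an arbitrary tree, we cut it into $O(\up{n/A})$ stars and small connecting pieces, and stack them.

\begin{theorem}\label{thm:general}
If $f\ge\max\{2,\log A\}$ is achievable for each of $1,\ldots,\lceil\sqrt A\,\rceil$, then $150f$ is achievable for $A$.
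\end{theorem}
\begin{proof}
Let $T$ be a tree of size $n$. Define the \emph{rank} of a vertex $v$ to be $\down{|T_v|/A}$, and call $v$ \emph{critical} if its rank is positive and exceeds the rank of each of its children.

Let $c_1,\ldots,c_d$ be the children of the root that have positive rank (possibly $d=0$), with $T_{c_d}$ the largest of their subtrees. Let $v_i$ be a deepest vertex of $T_{c_i}$ having the same rank as $c_i$. Then $v_i$ is critical, and the \emph{chain} $T_{c_i}\setminus T_{v_i}$ has fewer than $A$ vertices. We construct a corner drawing of $T$ recursively:
\begin{enumerate}
\item The root and the subtrees at its children of rank $0$ form an $A$-star. Draw it by Lemma~\ref{lem:star}, obtaining $D_0$.

\item For each $i$, draw $T_{v_i}$ recursively. If $v_i=c_i$, let $D_i$ be this drawing.

Otherwise, draw the chain by Fact~\ref{fact:standard}, with the parent $u$ of $v_i$ on the $y$-axis, and rotate it by $(x,y)\mapsto(y,-x)$. The chain now has width at most $A$ and height at most $2+\log A\le2f$. Its root $c_i$ is at the origin, alone in the leftmost column, and $u$ is in its top row $y=0$. Translate the drawing of $T_{v_i}$ so that $v_i$ is at $(0,1)$, and draw the edge $uv_i$ across the empty strip $0<y<1$ (Figure~\ref{fig}(c)). This gives an anchored drawing $D_i$ of $T_{c_i}$.

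\item Stack $D_0,D_1,\ldots,D_d$ by Fact~\ref{fact:stack}.
\end{enumerate}

The width is at most $16fA+\log n$. Indeed, by induction $D_i$ has width at most $16fA+\log|T_{c_i}|$ for $i\ge1$, and $|T_{c_i}|\le n/2$ for $1\le i<d$.

To bound the height, let $N$ be the number of calls made in drawing $T$, including the first, and let $\rho=\down{n/A}$. We claim that $N\le2\rho+1$, and that $N\le2\rho-1$ if the root is critical. Let $\rho_i$ be the common rank of $c_i$ and $v_i$. Since each $v_i$ is critical, induction gives
\[ N\ \le\ 1+\sum_{i=1}^d(2\rho_i-1). \]
We always have $\sum_i\rho_i\le\rho$. This proves the first bound, and also the second when $d\ge2$. When $d\le1$ and the root is critical, we have $\sum_i\rho_i\le\rho-1$, which again gives the second bound.

Thus $N\le3\up{n/A}$. The height of the drawing is the sum of the heights of $N$ stars and fewer than $N$ chains. The stars are disjoint, and one of size $m$ has height at most $36f(m/A+1)$. So the total height is at most
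\[ 36f(n/A+N)+2fN\ \le\ 150f\up{n/A}. \qedhere \]
\end{proof}

It remains to iterate. We claim that $f_j=2\cdot150^j$ is achievable for every positive integer $A\le2^{2^j}$. For $j=0$, this follows from Fact~\ref{fact:standard}. If $A\le2^{2^{j+1}}$, then $\lceil\sqrt A\,\rceil\le2^{2^j}$ and $\log A\le2^{j+1}\le f_j$, so Theorem~\ref{thm:general} takes us from $j$ to $j+1$.

\begin{corollary}\label{cor:tradeoff}
Let $n\ge4$ and $\log n\le A\le n$. Any $n$-vertex tree can be drawn with width $O(A)$ and height $O((n/A)\log^{16}A)$, with the root at a corner of the bounding box.
\end{corollary}
\begin{proof}
Take $j=\up{\log\log A}$ and $f=f_j$. Since $150<2^8$, we have $f=O(\log^8A)$. By the claim, $f$ is achievable for $A'=\up{A/f}$. This gives width at most $fA'+\log n\le A+f+\log n=O(A)$ and height at most $f\up{n/A'}\le2f^2n/A$.
\end{proof}

Setting $A=\log n$, we obtain:

\begin{corollary}\label{cor:area}
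Any $n$-vertex tree has a planar straight-line grid drawing of area $O(n(\log\log n)^{16})$.
\end{corollary}

Since $\log^{16}A=2^{16\log\log A}$ and $\log\log A=o(\sqrt{\log A\log\log A})$, these two corollaries imply Chan's tradeoff and his area bound, respectively.

\medskip
\noindent\emph{Remarks.}
We have not optimized the exponent 16. It reflects the constant factor lost in each of the roughly $\log\log A$ applications of Theorem~\ref{thm:general}. The drawings are in general neither upward nor order-preserving. To our knowledge, it remains open whether every tree can be drawn in linear area.

\small
\begin{thebibliography}{10}

\bibitem{Chan}
T.~M. Chan.
\newblock Tree drawings revisited.
\newblock In {\em Proc. 34th International Symposium on Computational Geometry (SoCG)}, pages 23:1--23:15, 2018. Full version: arXiv:1803.07185.

\bibitem{CGKT}
T.~M. Chan, M.~T. Goodrich, S.~R. Kosaraju, and R.~Tamassia.
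\newblock Optimizing area and aspect ratio in straight-line orthogonal tree drawings.
\newblock {\em Comput. Geom.}, 23(2):153--162, 2002.

\bibitem{Cre}
P.~Crescenzi, G.~Di~Battista, and A.~Piperno.
\newblock A note on optimal area algorithms for upward drawings of binary trees.
\newblock {\em Comput. Geom.}, 2:187--200, 1992.

\bibitem{DiFra}
G.~Di~Battista and F.~Frati.
\newblock A survey on small-area planar graph drawing.
\newblock arXiv:1410.1006, 2014.

\bibitem{GarRus}
A.~Garg and A.~Rusu.
\newblock Straight-line drawings of binary trees with linear area and arbitrary aspect ratio.
\newblock {\em J. Graph Algorithms Appl.}, 8(2):135--160, 2004.

\bibitem{GMT}
H.~Gazit, G.~L. Miller, and S.-H. Teng.
\newblock Optimal tree contraction in the EREW model.
\newblock In {\em Concurrent Computations: Algorithms, Architecture, and Technology}, pages 139--156. Plenum Press, 1988.

\bibitem{GRR}
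R.~F. Geary, R.~Raman, and V.~Raman.
\newblock Succinct ordinal trees with level-ancestor queries.
\newblock {\em ACM Trans. Algorithms}, 2(4):510--534, 2006.

\bibitem{KSSW}
P.~Kindermann, A.~Schulz, J.~Spoerhase, and A.~Wolff.
\newblock On monotone drawings of trees.
\newblock arXiv:1505.01410, 2015.

\bibitem{Shi}
Y.~Shiloach.
\newblock {\em Linear and Planar Arrangement of Graphs}.
\newblock PhD thesis, Weizmann Institute of Science, 1976.

\bibitem{SKC}
C.~Shin, S.~K. Kim, and K.~Chwa.
\newblock Area-efficient algorithms for straight-line tree drawings.
\newblock {\em Comput. Geom.}, 15(4):175--202, 2000.

\end{thebibliography}

\end{document}
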